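\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\setA}{\mathbb{A}}
\newcommand{\setE}{\mathbb{E}}
\newcommand{\setY}{\mathbb{Y}}
\newcommand{\mk}[1]{\boldsymbol{#1}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\dval}{\mathit{dval}}
\newcommand{\var}{\mathit{vars}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\Pmat}{\mathcal{P}}
\newcommand{\jump}{\rightsquigarrow}

\title{A Short Proof that Continuous Reachability for Unordered Data Petri Nets is in PTime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Continuous Reachability in UDPN}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an unordered data Petri net (UDPN) each token holds a value from an infinite set, and transitions compare these values for equality. Gupta, Shah, Akshay and Hofman showed that reachability in such nets is decidable in polynomial time when transitions may be fired fractionally. We give a short proof of their theorem, based on two averages. An average over data values removes all but linearly many of them from a run at once. A sliding average over time makes the support of the marking first grow and then shrink, after which the run collapses to polynomially many straight segments. The only facts used without proof are Hall's marriage theorem and the polynomial time solvability of linear programs.
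\end{abstract}

\section{Introduction}

Reachability is the central algorithmic question about Petri nets, and it is very hard: no primitive recursive algorithm solves it~\cite{CO21,Leroux21}. For nets whose tokens carry data that can be tested for equality, recent work still lists decidability as open~\cite{KL24,GKL26}. This is the reason to look for over-approximations of reachability that can be computed efficiently.

{\it Continuous reachability.} One such over-approximation lets a transition fire by any non-negative rational amount. For nets without data, Fraca and Haddad~\cite{FH15} characterized the resulting reachability relation and proved that deciding it is PTime-complete. Blondin and Haase~\cite{BH17} expressed it in a tractable logic of linear constraints with implications. For a similar semantics of chemical reaction networks, Chen, Doty, Reeves and Soloveichik~\cite{CDRS} bounded the number of straight segments needed to reach a state.

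{\it Unordered data Petri nets.} UDPN belong to the family of data nets introduced in~\cite{LNORW08}. Hofman, Leroux and Totzke~\cite{HLT17} solved their state equation by means of \emph{histograms}, which summarize many firings of a transition in one matrix. Gupta, Shah, Akshay and Hofman~\cite{GSAH19} then proved that continuous reachability for UDPN is in PTime. Their proof has four stages.
\begin{enumerate}
\item The data values of a run are eliminated one at a time. Each elimination rewrites every step by replacement and rotation operators, and an induction along the run shows that the result is valid.
\item Reachability is characterized by five conditions, which involve a prefix and a suffix fired with geometrically varying coefficients.
\item The net is transformed so that no transition takes from and puts into the same place.
\item Runs of the new net that follow a fixed schema are encoded by histograms and implications.
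\end{enumerate}
We are not aware of another proof. In particular, the later algorithm for orbit-finite linear programming~\cite{GHL23} is exponential in the atom dimension, which here is the number of variables of a transition.

{\it Our contribution.} We give a proof that needs none of these four constructions. Its basic notion is a \emph{round}, in which any number of steps are fired simultaneously. Rounds are described by a small linear system for every net, because we record consumed and produced tokens separately. So the net need not be transformed, and no order of transitions need be fixed. Stage~1 becomes a multiplication by one matrix (Lemma~\ref{lem:data}). Stage~2 is replaced by averaging a run with delayed copies of itself (Lemma~\ref{lem:time}), an argument that mentions neither transitions nor data. The encoding is then a transcription of the definitions. We do not use the theorem of Fraca and Haddad, whose upper bound comes out as a special case. The two other theorems of~\cite{GSAH19} are obtained on the way, with the bound on data values smaller by one.

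{\it What is taken from earlier work.} Histograms and their decomposition (Lemma~\ref{lem:hist}, a form of the Birkhoff--von Neumann theorem) come from~\cite{HLT17,GSAH19}, and the algorithm for implications (Lemma~\ref{lem:impl}) from~\cite{BH17}. Both tools are used in~\cite{GSAH19}, and we prove both in the Appendix, in a paragraph each. Spreading tokens evenly over auxiliary data values is the idea behind stage~1 above; a related symmetrization appears in~\cite{GHL23}. Following a segment in many small equal steps is an idea of~\cite{FH15}. Leroux~\cite{Leroux13} showed that the transitive closure of a reflexive conic relation definable in linear arithmetic is again definable. Lemma~\ref{lem:time} can be read as a quantitative form of this fact, and as an analogue of the segment bound of~\cite{CDRS}. What we believe to be new is the one-step projection, the proof by a sliding average, and the resulting route to the theorem.

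\section{Preliminaries}

We write $\Q^+$ for the non-negative rationals, and $\X$ always stands for $\Q$ or $\Q^+$. Numbers in the input are in binary. Matrices are added and compared entrywise, and the \emph{support} $\supp(M)$ is the set of positions at which $M$ is nonzero. Rows and columns may be indexed by infinite sets, but in each product that we form the left factor has finite support. The reflexive and transitive closure of a relation $\to$ is $\to^*$.

We rely on two classical results. \emph{Hall's theorem}~\cite{Hall35}: if, for every $j$, any $j$ rows of a finite square matrix have nonzero entries in at least $j$ columns, then its support contains the support of a permutation matrix. \emph{Linear programming}~\cite{Khachiyan79}: in polynomial time one can decide whether a system of linear inequalities has a rational solution, and compute the supremum of a linear function over the solutions.

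\section{UDPN and continuous reachability: The results}

The model is that of~\cite{GSAH19}, in its matrix form. Fix a countably infinite set $\D$ of data values.

\begin{definition}
A UDPN $\mathcal{N}=(P,T,F,\Var)$ consists of finite sets of places $P$, transitions $T$ and variables $\Var$, and of two matrices $F(\bullet,t),F(t,\bullet)\in\N^{P\times\Var}$ for each $t\in T$.
\end{definition}

An \emph{$\X$-marking} is a $P\times\D$ matrix with entries in $\X$ and finite support. A \emph{mode} is an injection $\pi:\Var\to\D$. Its matrix $\Pmat_\pi$ is the $\Var\times\D$ matrix with $1$ at the positions $(x,\pi(x))$ and $0$ elsewhere. An \emph{$\X$-step} $(c,t,\pi)$ consists of a coefficient $c\in\Q^+$, a transition and a mode. It \emph{leads} from $\mk m$ to $\mk m'$ if, for some $\X$-marking $\mk r$,
\begin{equation}\label{eq:step}
\mk m=\mk r+c\,F(\bullet,t)\,\Pmat_\pi
\qquad\text{and}\qquad
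\mk m'=\mk r+c\,F(t,\bullet)\,\Pmat_\pi .
\end{equation}
Here $\mk r$ holds the tokens that the step leaves alone. An \emph{$\X$-run} is a finite sequence of $\X$-steps, each starting where the previous one ends, and $\mk f$ is \emph{$\X$-reachable} from $\mk i$ if some $\X$-run leads from $\mk i$ to $\mk f$. \emph{Continuous reachability} is $\Q^+$-reachability.

Let $\var(t)$ be the set of variables whose column is nonzero in $F(\bullet,t)$ or in $F(t,\bullet)$. For a marking $\mk m$, let $\dval(\mk m)$ be the set of indices of its nonzero columns. For a run $\rho$, let $\dval(\rho)$ be the union of the sets $\pi(\var(t))$ over its steps $(c,t,\pi)$.

We prove the three theorems of~\cite{GSAH19}, where the first has an additional summand $1$ in its bound. The third is the main one.

\begin{theorem}\label{thm:bound}
Let $\X\in\{\Q,\Q^+\}$. If $\mk f$ is $\X$-reachable from $\mk i$, then some $\X$-run $\rho$ from $\mk i$ to $\mk f$ satisfies
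$|\dval(\rho)|\le|\dval(\mk i)\cup\dval(\mk f)|+\max_{t\in T}|\var(t)|$.
\end{theorem}

\begin{theorem}\label{thm:q}
There is a polynomial time algorithm that takes a UDPN and $\Q$-markings $\mk i,\mk f$ and decides whether $\mk f$ is $\Q$-reachable from $\mk i$.
\end{theorem}

\begin{theorem}[Continuous reachability]\label{thm:main}
There is a polynomial time algorithm that takes a UDPN and $\Q^+$-markings $\mk i,\mk f$ and decides whether $\mk f$ is $\Q^+$-reachable from $\mk i$.
\end{theorem}

From now on we fix $\mathcal N$, $\mk i$ and $\mk f$, and put $k=\max_{t\in T}|\var(t)|$. We assume that $T\neq\emptyset$ and $k\ge1$, as otherwise no step changes a marking. A step depends on its mode only through the restriction to $\var(t)$, and this restriction can be any injection. So, after renaming the variables of each transition separately, we may assume that $|\Var|=k$.

\section{Bounding the number of data values}

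Let $\setA=\dval(\mk i)\cup\dval(\mk f)$, choose a set $\setE\subseteq\D\setminus\setA$ of $k$ further values, and put $\setY=\setA\cup\setE$. A matrix is \emph{over $\setY$} if its columns outside $\setY$ are zero.

\begin{definition}\label{def:hist}
A \emph{histogram} is a $\Var\times\D$ matrix over $\setY$ with entries in $\Q^+$ such that, for some $q\in\Q^+$ called its \emph{order}, every row sums to $q$ and every column sums to at most $q$.
\end{definition}

Histograms are closed under linear combinations with coefficients in $\Q^+$. The following known fact is proved in Appendix~\ref{app:hist}.

\begin{lemma}[\cite{HLT17,GSAH19}]\label{lem:hist}
Every histogram is a finite sum $\sum_j c_j\Pmat_{\pi_j}$, where $c_j\in\Q^+$ and the $\pi_j$ are modes with values in $\setY$.
\end{lemma}

To fire many steps simultaneously, we put histograms in place of $c\,\Pmat_\pi$ in~\eqref{eq:step}.

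\begin{definition}\label{def:round}
Let $\mk a,\mk b$ be $\X$-markings over $\setY$. There is a \emph{round} $\mk a\to_\X\mk b$ if, for some $\X$-marking $\mk r$ over $\setY$ and some histograms $(H_t)_{t\in T}$,
\begin{equation}\label{eq:round}
\mk a=\mk r+\sum_{t\in T}F(\bullet,t)\,H_t
\qquad\text{and}\qquad
\mk b=\mk r+\sum_{t\in T}F(t,\bullet)\,H_t .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:data}
The following are equivalent:
\begin{enumerate}
\item $\mk f$ is $\X$-reachable from $\mk i$;
\item $\mk i\to_\X^*\mk f$;
\item some $\X$-run $\rho$ with $\dval(\rho)\subseteq\setY$ leads from $\mk i$ to $\mk f$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1\Rightarrow2)$ We keep the values in $\setA$ and spread every other value evenly over $\setE$. This is right multiplication by the $\D\times\D$ matrix
\[
\Phi(\alpha,\beta)=
\begin{cases}
1 & \text{if }\alpha=\beta\in\setA,\\
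1/k & \text{if }\alpha\notin\setA\text{ and }\beta\in\setE,\\
0 & \text{otherwise.}
\end{cases}
\]
It sends $\X$-markings to $\X$-markings over $\setY$, and it fixes $\mk i$ and $\mk f$.

For every mode $\pi$, the matrix $\Pmat_\pi\Phi$, whose entry at $(x,\beta)$ is $\Phi(\pi(x),\beta)$, is a histogram of order $1$. Indeed, its rows are rows of $\Phi$, so they sum to $1$. A column in $\setA$ has at most one nonzero entry, equal to $1$, because $\pi$ is injective. A column in $\setE$ has $k$ entries, each at most $1/k$. The other columns are zero.

Now let a step $(c,t,\pi)$ lead from $\mk m$ to $\mk m'$. Multiplying~\eqref{eq:step} by $\Phi$ gives a round $\mk m\Phi\to_\X\mk m'\Phi$, witnessed by $\mk r\Phi$, by $H_t=c\,\Pmat_\pi\Phi$, and by zero histograms for the other transitions. Doing this for every step of a run yields $\mk i\to_\X^*\mk f$.

$(2\Rightarrow3)$ Consider one round $\mk a\to_\X\mk b$. By Lemma~\ref{lem:hist} we can rewrite~\eqref{eq:round} as $\mk a=\mk r+\sum_j\mk u_j$ and $\mk b=\mk r+\sum_j\mk v_j$, where
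\[
\mk u_j=c_jF(\bullet,t_j)\Pmat_{\pi_j},\qquad \mk v_j=c_jF(t_j,\bullet)\Pmat_{\pi_j},
\]
and each $\pi_j$ has values in $\setY$. Fire the steps $(c_j,t_j,\pi_j)$ in order. The $j$-th of them leaves alone $\mk r+\sum_{h<j}\mk v_h+\sum_{h>j}\mk u_h$, which is an $\X$-marking. So they form an $\X$-run from $\mk a$ to $\mk b$. Concatenating these runs gives $\rho$.

$(3\Rightarrow1)$ holds by definition.\qed
\end{proof}

Since $|\setY|=|\setA|+k$, this proves Theorem~\ref{thm:bound}.

\section{$\Q$-reachability in polynomial time}

For $\X=\Q$ the matrix $\mk r$ in~\eqref{eq:round} may have any sign. Thus $\mk a\to_\Q\mk b$ says just that $\mk b-\mk a=\sum_t\bigl(F(t,\bullet)-F(\bullet,t)\bigr)H_t$ for some histograms $H_t$. This relation is reflexive and transitive. By Lemma~\ref{lem:data}, $\mk f$ is therefore $\Q$-reachable from $\mk i$ exactly when $\mk i\to_\Q\mk f$. This is a system of linear inequalities in the $|T|(k|\setY|+1)$ entries and orders of the histograms, and Theorem~\ref{thm:q} follows.

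\section{$\Q^+$-reachability in polynomial time}

In this section a marking is a $\Q^+$-marking over $\setY$. It is thus a non-negative vector with $n=|P|\cdot|\setY|$ coordinates. We write $\to$ for $\to_{\Q^+}$. By Lemma~\ref{lem:data} we have to decide whether $\mk i\to^*\mk f$. We first find a short witness for this, and then search for the witness by linear programming.

\subsection{Characterizing $\Q^+$-reachability by jumps}

We use only two properties of rounds:
\begin{itemize}
\item[(R)] $\mk a\to\mk a$ for every marking $\mk a$;
\item[(C)] if $\mk a\to\mk b$, $\mk a'\to\mk b'$ and $c,c'\in\Q^+$, then $c\mk a+c'\mk a'\to c\mk b+c'\mk b'$.
\end{itemize}
For (R), take zero histograms in~\eqref{eq:round}. For (C), take the same linear combination of the witnesses.

The number of rounds needed may be exponential. To shorten the sequence, we allow a round to borrow tokens of any kind that is present at both of its ends.

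\begin{definition}\label{def:jump}
For markings $\mk a,\mk b$, there is a \emph{jump} $\mk a\jump\mk b$ if some marking $\mk s$ satisfies
\[
\mk a+\mk s\to\mk b+\mk s
\qquad\text{and}\qquad
\supp(\mk s)\subseteq\supp(\mk a)\cap\supp(\mk b).
\]
\end{definition}

Every round is a jump, with $\mk s=\mk 0$. In particular $\jump$ is reflexive.

\begin{example}
Consider nets with one transition and one variable, where all tokens carry the same value. If the transition takes a token from each of two places and returns one to the second, then going from $(N,1)$ to $(0,1)$ requires $N$ rounds. One jump suffices, with $\mk s=(0,N-1)$. The condition on supports cannot be dropped. If the transition takes two tokens from a place and returns one, then $1+1\to0+1$. Yet $0$ is not reachable from $1$, since a step at most halves the content of the place.
\end{example}

\begin{lemma}\label{lem:time}
We have $\mk i\to^*\mk f$ if and only if a sequence of exactly $4n+1$ jumps leads from $\mk i$ to $\mk f$.
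\end{lemma}

\begin{proof}
\textbf{From jumps to rounds.} Let $\mk s$ witness $\mk a\jump\mk b$. By the condition on supports there is an integer $N\ge1$ with $\mk s\le N\mk a$ and $\mk s\le N\mk b$. For $0\le j\le N$ put $\mk s_j=(N-j)\mk a+j\mk b$. This is a convex combination of $N\mk a$ and $N\mk b$, so $\mk s_j\ge\mk s$. By (R) and (C) we may add $\mk s_j-\mk s$ to both sides of $\mk a+\mk s\to\mk b+\mk s$, which gives $\mk a+\mk s_j\to\mk b+\mk s_j$. As $\mk b+\mk s_j=\mk a+\mk s_{j+1}$ for $j<N$, these rounds form a chain from $(N+1)\mk a$ to $(N+1)\mk b$. Dividing by $N+1$ gives $\mk a\to^*\mk b$.

\smallskip\noindent
\textbf{From rounds to jumps.} Let $\mk i=\mk m_0\to\mk m_1\to\dots\to\mk m_\ell=\mk f$. Put $\mk m_j=\mk i$ for $j<0$ and $\mk m_j=\mk f$ for $j>\ell$. By (R), $\mk m_j\to\mk m_{j+1}$ holds for every integer $j$. Consider the sliding averages
\[
\mk w_j=\frac{\mk m_{j-\ell}+\dots+\mk m_{j}}{\ell+1}\qquad(0\le j\le2\ell).
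\]
By (C) we have $\mk i=\mk w_0\to\mk w_1\to\dots\to\mk w_{2\ell}=\mk f$. Since markings are non-negative,
\[
\supp(\mk w_j)=
\begin{cases}
\supp(\mk m_0)\cup\dots\cup\supp(\mk m_j) & \text{if } j\le\ell,\\
\supp(\mk m_{j-\ell})\cup\dots\cup\supp(\mk m_\ell) & \text{if } j\ge\ell.
\end{cases}
\]
So the support can only grow up to time $\ell$ and only shrink afterwards. It therefore changes at most $2n$ times, and $\mk w_0,\dots,\mk w_{2\ell}$ splits into at most $2n+1$ consecutive blocks of constant support.

Each block $\mk w_g,\dots,\mk w_h$ with $g<h$ is crossed by one jump. Indeed, adding up its rounds by (C) gives
\[
\mk w_g+\mk s\to\mk w_h+\mk s,\qquad\text{where } \mk s=\sum_{g<j<h}\mk w_j,
\]
and $\supp(\mk s)\subseteq\supp(\mk w_g)=\supp(\mk w_h)$. The at most $2n$ rounds between consecutive blocks are jumps too. This makes at most $4n+1$ jumps, and we pad the sequence with $\mk f\jump\mk f$.\qed
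\end{proof}

\subsection{Encoding jumps as linear constraints with implications}

A \emph{system with implications} has unknowns ranging over $\Q^+$. It consists of finitely many non-strict linear inequalities, called its \emph{linear part}, and finitely many constraints $y>0\Rightarrow z>0$, where $y$ and $z$ are unknowns. The following known fact is proved in Appendix~\ref{app:impl}.

\begin{lemma}[\cite{BH17}]\label{lem:impl}
Solvability of systems with implications is decidable in polynomial time.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $L=4n+1$. By Lemmas~\ref{lem:data} and~\ref{lem:time}, $\mk f$ is $\Q^+$-reachable from $\mk i$ exactly when there are markings $\mk i=\mk a_0\jump\mk a_1\jump\dots\jump\mk a_L=\mk f$. Unfold Definitions~\ref{def:round} and~\ref{def:jump}. We look for markings $\mk a_j,\mk s_j,\mk r_j$ and histograms $H_{j,t}$ such that $\mk a_0=\mk i$, $\mk a_L=\mk f$ and, for all $1\le j\le L$ and $(p,\alpha)\in P\times\setY$,
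\begin{align*}
\mk a_{j-1}+\mk s_j&=\mk r_j+\sum_{t\in T}F(\bullet,t)H_{j,t}, &
\mk s_j(p,\alpha)>0&\Rightarrow\mk a_{j-1}(p,\alpha)>0,\\
\mk a_{j}+\mk s_j&=\mk r_j+\sum_{t\in T}F(t,\bullet)H_{j,t}, &
\mk s_j(p,\alpha)>0&\Rightarrow\mk a_{j}(p,\alpha)>0.
\end{align*}
Being a histogram is a linear condition, with one extra unknown for the order. Hence this is a system with implications. It has $O\bigl(n(n+k|T||\setY|)\bigr)$ unknowns and constraints, and its coefficients are, up to sign, $0$, $1$ or numbers from the input. So it can be written down in polynomial time, and Lemma~\ref{lem:impl} decides whether it has a solution.\qed
\end{proof}

\section{Conclusion}

We have reproved that continuous reachability for UDPN is in PTime by treating data and time separately. Data values matter only in Lemmas~\ref{lem:hist} and~\ref{lem:data}, which reduce the problem to the iteration of a reflexive cone with a small linear description. The rest of the proof works for every such cone, so it applies to any extension of Petri nets that admits a reduction of this kind. The case of ordered data, raised in~\cite{GSAH19}, is not covered, because the projection $\Phi$ ignores the order of the values.

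\begin{thebibliography}{99}

\bibitem{CO21}
W.~Czerwi\'nski and {\L}.~Orlikowski.
\newblock Reachability in vector addition systems is {A}ckermann-complete.
\newblock In {\em FOCS}, 2021.

\bibitem{Leroux21}
J.~Leroux.
\newblock The reachability problem for {P}etri nets is not primitive recursive.
\newblock In {\em FOCS}, 2021.

\bibitem{KL24}
{\L}.~Kami\'nski and S.~Lasota.
\newblock Bi-reachability in {P}etri nets with data.
\newblock In {\em CONCUR}, 2024. arXiv:2405.16176.

\bibitem{GKL26}
R.~Guttenberg, {\L}.~Kami\'nski, and S.~Lasota.
\newblock Integer reachability in data {VASS}.
\newblock arXiv:2610.23725, 2026.

\bibitem{FH15}
E.~Fraca and S.~Haddad.
\newblock Complexity analysis of continuous {P}etri nets.
\newblock {\em Fundam. Inform.}, 137(1):1--28, 2015.

\bibitem{BH17}
M.~Blondin and C.~Haase.
\newblock Logics for continuous reachability in {P}etri nets and vector addition systems with states.
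\newblock In {\em LICS}, 2017.

\bibitem{CDRS}
H.-L. Chen, D.~Doty, W.~Reeves, and D.~Soloveichik.
\newblock Rate-independent computation in continuous chemical reaction networks.
\newblock {\em J. ACM}, 70(3), 2023. arXiv:2107.13681.

\bibitem{LNORW08}
R.~Lazi\'c, T.~Newcomb, J.~Ouaknine, A.~W. Roscoe, and J.~Worrell.
\newblock Nets with tokens which carry data.
\newblock {\em Fundam. Inform.}, 88(3):251--274, 2008.

\bibitem{HLT17}
P.~Hofman, J.~Leroux, and P.~Totzke.
\newblock Linear combinations of unordered data vectors.
\newblock In {\em LICS}, 2017. arXiv:1610.01470.

\bibitem{GSAH19}
U.~Gupta, P.~Shah, S.~Akshay, and P.~Hofman.
\newblock Continuous reachability for unordered data {P}etri nets is in {PTime}.
\newblock In {\em FoSSaCS}, 2019. arXiv:1902.05604.

\bibitem{GHL23}
A.~Ghosh, P.~Hofman, and S.~Lasota.
\newblock Orbit-finite linear programming.
\newblock In {\em LICS}, 2023. Extended version: arXiv:2302.00802.

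\bibitem{Leroux13}
J.~Leroux.
\newblock Presburger vector addition systems.
\newblock In {\em LICS}, 2013.

\bibitem{Hall35}
P.~Hall.
\newblock On representatives of subsets.
\newblock {\em J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{Khachiyan79}
L.~G. Khachiyan.
\newblock A polynomial algorithm in linear programming.
\newblock {\em Dokl. Akad. Nauk SSSR}, 244:1093--1096, 1979.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:hist}}\label{app:hist}

View a histogram of order $q$ as a $k\times|\setY|$ matrix. Its column sums fall short of $q$ by $(|\setY|-k)q$ in total. Append $|\setY|-k$ rows and share the shortfall of each column equally among them (if $|\setY|=k$, there is no shortfall). The result is a non-negative square matrix in which all rows and columns sum to $q$. If $q>0$, any $j$ rows have total weight $jq$, so they have nonzero entries in at least $j$ columns. By Hall's theorem the support contains that of a permutation matrix. Subtract the largest multiple of this permutation matrix that keeps all entries non-negative. The row and column sums remain equal to one another and the support shrinks, so repeating this ends with the zero matrix. Hence the square matrix is a combination of permutation matrices with coefficients in $\Q^+$. Deleting the appended rows turns each of them into the matrix of a mode with values in $\setY$.\qed

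\subsection{Proof of Lemma~\ref{lem:impl}}\label{app:impl}

As long as there is an implication $y>0\Rightarrow z>0$ such that no solution of the linear part has $z>0$, delete it and add $y=0$ to the linear part. This does not change the solutions of the system. The condition is tested by maximizing $z$, so $m$ implications require $O(m^2)$ linear programs in all. If the final linear part has no solution, neither has the system. Otherwise take one solution of the linear part and, for each remaining implication $y>0\Rightarrow z>0$, a solution of the linear part with $z>0$. Their average solves the linear part. As all unknowns are non-negative, it also satisfies the conclusion of every remaining implication. So the system is solvable exactly when its final linear part is, which one more linear program decides.\qed

\end{document}
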